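\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\ehk}{e_{\rm HK}}

\begin{document}

\title{A Gap Theorem for Coinvariant Algebras of Finite Linear Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The coinvariant algebra of a finite group $G\le \GL_n(\CC)$ has dimension at
least $|G|$, with equality exactly for complex reflection groups. We prove a
sharp quantitative form of this theorem. If $G_0$ is the subgroup generated by
the pseudo-reflections of $G$, then the dimension is at least $2|G|-|G_0|$.
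Equality holds if and only if the ring of invariants has multiplicity at most
two, and otherwise the dimension is at least $2|G|$. The groups without
pseudo-reflections that attain the bound are the alternating subgroups of
reflection groups. As an application, the Hilbert--Kunz multiplicity and the
$F$-signature of a tame quotient singularity add up to at least two.
\end{abstract}

\section{Introduction}

Let $G$ be a finite group of linear transformations of $V=\CC^n$. Its
{\em coinvariant algebra} $\CC[V]_G$ is the quotient of the polynomial ring
$\CC[V]$ by the ideal generated by the homogeneous invariants of positive
degree. Its dimension is the number of generators of $\CC[V]$ as a module over
$\CC[V]^G$. This module has rank $|G|$, and so
\begin{equation}\label{classical}
\dim \CC[V]_G\ \ge\ |G|.
\end{equation}
By the work of Shephard--Todd \cite{ST}, Chevalley \cite{Ch} and Steinberg
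\cite{St}, equality holds precisely when $G$ is a {\em complex reflection
group}. This means that $G$ is generated by {\em pseudo-reflections}, the
elements whose fixed space is a hyperplane.

The combinatorial theory of coinvariant algebras rests on this equality. It
allows one to index a basis of $\CC[V]_G$ by the elements of the group, and to
read the grading as a statistic on them. For the groups $G(r,p,n)$ this was
carried out by Bagno and Biagioli \cite{BB}, with the colored-descent basis and
the flag major index. It is natural to ask how far beyond reflection groups the
equality remains nearly true. In other words, which finite groups have a
coinvariant algebra that is not much larger than the regular representation?

We answer this question up to a factor of two, for all finite groups and in all
dimensions. Let $G_0$ be the subgroup generated by the pseudo-reflections of
$G$. Our main result (Theorem \ref{main}) is the dichotomy
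\[
\dim\CC[V]_G=2|G|-|G_0| \qquad\mbox{or}\qquad \dim\CC[V]_G\ge 2|G| .
\]
The first case occurs if and only if $\CC[V]^G$ is a polynomial ring or a
hypersurface of multiplicity two. When $G_0$ is trivial, it occurs if and only
if $G$ has index two in a reflection group. Thus a bound on a single number
forces the existence of reflections that do not belong to $G$.

We proceed as follows. Section \ref{small} reduces the problem to groups
without pseudo-reflections and sets up an induction over isotropy subgroups. In
Section \ref{alternating} we describe the extremal groups, and illustrate them
inside $G(r,p,n)$. Section \ref{estimates} uses multiplicity estimates to settle
dimension at most four, apart from two kinds of complete intersections. These
are treated in Section \ref{four}, with the help of an inequality for products
of $q$-integers proved in the Appendix. From dimension five on, the argument is
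different. In Section \ref{reconstruct} we show that the reflections attached to
the various isotropy subgroups fit together into one finite reflection group.
What is left of $G$ then acts freely away from the origin, and Section
\ref{free} shows that such an action at least doubles the dimension. The proof
is completed in Section \ref{gap}. Finally, Section \ref{HK} gives the
application to positive characteristic.

Proofs of (\ref{classical}) over any field are due to Smith \cite{Sm} and to
Kohls and Sezer \cite{KS}, and Broer, Reiner, Smith and Webb \cite{BRSW} refined
it to composition factors. We know of no earlier improvement by a constant
factor that is valid for all non-reflection groups. The closest results concern
the Hilbert--Kunz multiplicity, which for a tame quotient singularity is the
dimension of the coinvariant algebra divided by $|G|$ \cite{WY1}. The case $n=2$
of our theorem follows from the work of Watanabe and Yoshida \cite{WY2}, and the
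value taken at double points is also known \cite{WY3}. In low dimension we use
the volume and duality estimates of Watanabe--Yoshida \cite{WY4} and
Aberbach--Enescu \cite{AE1,AE2}; see also \cite{JNSWY}. A lower bound valid for
all singularities cannot give our result, because the Hilbert--Kunz multiplicity
of quadrics comes arbitrarily close to $1$ as the dimension grows.

\section{Small Groups and Isotropy Subgroups}\label{small}

Throughout the paper we write $R:=\CC[V]$ and $A:=R^G$, and $\m$ denotes the
homogeneous maximal ideal of $A$. Thus $R_G=R/\m R$. We set
\[
u(G):=\dim R_G \qquad\mbox{and}\qquad \nu(G):=u(G)/|G| .
\]
The Hilbert--Samuel multiplicity of $A$ at $\m$ is denoted by $e$, and
$\rho:R\to A$ is the averaging operator. The ring $A$ is Cohen--Macaulay, and
$R$ is a maximal Cohen--Macaulay $A$-module. For these and other standard facts
of commutative algebra we refer to \cite{BH}.

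The group $G$ is called {\em small} if it contains no pseudo-reflection. In
general, $R^{G_0}$ is a polynomial ring $\CC[V']$, and we may choose its
homogeneous generators so that $G/G_0$ acts linearly on $V'$.

\begin{lem}\label{reduction}
The group $G/G_0\le \GL(V')$ is small, and $u(G)=|G_0|\cdot u(G/G_0)$.
\end{lem}
\begin{proof}
Suppose that a coset $gG_0$ fixes a hyperplane of $V'=V/G_0$ pointwise. The
inverse image of this hyperplane in $V$ is a hypersurface covered by the fixed
spaces of the elements of $gG_0$. One of these elements therefore fixes a
hyperplane, and so $g\in G_0$. The formula holds because $R$ is free of rank
$|G_0|$ over $R^{G_0}$.
\end{proof}

We denote by $G_v$ the stabilizer of a vector $v$, and by $G_L$ the pointwise
stabilizer of a subspace $L$. Note that $G_L=G_v$ for a general $v\in L$. Note
also that $u(G)$ and $e$ do not change when a trivial summand is removed from
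$V$.

\begin{lem}\label{isotropy}
For every $v\in V$, the fiber of $V\to V/G$ through $v$ has length
$\nu(G_v)|G|$. In particular $\nu(G_v)\le\nu(G)$.
\end{lem}
\begin{proof}
The map $V/G_v\to V/G$ is \'etale at the image of $v$, and translation by $v$
commutes with $G_v$. Hence the fiber has length $u(G_v)$ at each of its
$[G:G_v]$ points. Its total length is at most $u(G)$, since $R$ is generated by
$u(G)$ elements over $A$.
\end{proof}

\section{Alternating Subgroups of Reflection Groups}\label{alternating}

By a {\em reflection} we mean a pseudo-reflection of order two. Let
$W\le\GL(V)$ be a nontrivial finite group generated by reflections. Its
{\em rank} is the codimension of $V^W$. The subgroup
\[
W^+:=W\cap\SL(V)
\]
is small and has index two in $W$. A group of the form $W^+$ will be called
{\em alternating}. The trivial group is alternating, with $W$ of rank one.

Let $d_1,\ldots,d_n$ be the degrees of $W$, and let $\Delta$ be the product of
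the equations of its reflecting hyperplanes. It is classical that
\begin{equation}\label{double}
R^{W^+}=R^W\oplus R^W\Delta,\qquad \Delta^2\in R^W,\qquad
\deg\Delta=\sum_{i=1}^n(d_i-1),
\end{equation}
and that $\Delta$ spans the top degree of $R_W$. Therefore
\begin{equation}\label{extremal}
R_{W^+}=R_W/\CC\Delta\qquad\mbox{and}\qquad u(W^+)=2|W^+|-1 .
\end{equation}

\begin{prop}\label{doublepoint}
A small group $G$ is alternating if and only if $e\le2$.
\end{prop}
\begin{proof}
If $G$ is alternating, then $e\le 2$ by (\ref{double}). If $e=1$, then $A$ is
regular and $G$ is trivial. Let $e=2$. A Cohen--Macaulay double point is a
hypersurface, so the analytic germ of $V/G$ at the origin has an equation
$z^2=\delta(y_1,\ldots,y_n)$. Let $\sigma$ be the involution $z\mapsto -z$.

The set $V^\circ$ of vectors with trivial stabilizer is a covering space of the
smooth locus of $V/G$. Its complement is a union of subspaces of codimension at
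least two, so it meets each ball around the origin in a simply connected set.
Hence $\sigma$ lifts to $V^\circ$ near the origin, and by Hartogs' theorem the
lift extends to a holomorphic germ $(V,0)\to(V,0)$. The lifts of $1$ and
$\sigma$ form a group of order $2|G|$. By Cartan's linearization lemma it is
conjugate to the group $W\ge G$ of its differentials at the origin. The germ of
$V/W$ is smooth, so $W$ is generated by pseudo-reflections. As $G$ is small,
each of them lies outside $G$ and has trivial square. Thus $G=W^+$.
\end{proof}

In rank two, the group $W^+$ need not determine $W$. In higher rank it does, and
this will be essential in Section \ref{reconstruct}.

\begin{lem}\label{unique}
If $W$ has rank at least two, then $V^{W^+}=V^W$. If $W$ has rank at least
three, then $W$ is determined by $W^+$.
\end{lem}
\begin{proof}
If $v$ is fixed by $W^+$, then $v-sv$ does not depend on the reflection
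$s\in W$. This vector lies on every root line, so it is zero when the rank is at
least two. If the rank is at least three, then at least three of the $d_i$
exceed $1$, and so $\deg\Delta>\max d_i$. Hence $\deg\Delta$ is the largest
degree of a minimal generator of $R^{W^+}$, and $R^W$ is generated by the
$W^+$-invariants of smaller degree. The ring $R^W$ determines $W$.
\end{proof}

\begin{exa}{\rm
Let $n\ge2$ and $d:=r/p$. Let $G$ consist of the elements of $G(r,p,n)$ whose
underlying permutation is even. Then $G_0$ is the diagonal group of order $d^n$,
and $G/G_0$ acts on $x_1^d,\ldots,x_n^d$ as $G(p,p,n)^+$. By Lemma
\ref{reduction} and (\ref{extremal}),
\[
u(G)=\frac{n!\,r^n}{p}-d^n=2|G|-|G_0| .
\]
For $d=1$, a basis of $R_G$ is obtained from the colored-descent basis of
\cite{BB} by deleting the element of largest flag major index.}
\end{exa}

We call a small group $G\le\GL(V)$ {\em critical} if
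\begin{itemize}
\item[$i)$] $V^G=0$ and $\nu(G)<2$;
\item[$ii)$] $G_v$ is alternating for every $v\ne0$;
\item[$iii)$] $G$ is not alternating, that is, $e\ge3$.
\end{itemize}
A counterexample of least dimension to our theorem would give a critical group.
The next four sections show that there are none.

\section{Multiplicity Estimates}\label{estimates}

Let $G$ be small. Choose a minimal reduction $J$ of $\m A_\m$, and let
\[
\bar A:=A_\m/J,\qquad \bar R:=R\otimes_A\bar A,\qquad \kappa:=\dim\m/\m^2-n .
\]
Then $\dim\bar A=e$ and $\dim\bar R=e|G|$. The number $\kappa$ is the embedding
dimension of $\bar A$. Hence $\kappa\le e-1$, with equality if and only if
$\m^2\bar A=0$. The {\em type} of $A$ is the dimension of the socle of $\bar A$.

Let $v_s$ be the volume of $\{x\in[0,1]^n: x_1+\cdots+x_n\le s\}$.

\begin{lem}\label{volume}
For every rational $s\ge1$ we have $\nu(G)\ge e(v_s-\kappa v_{s-1})$. In
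particular,
\begin{equation}\label{vol}
\nu(G)\ \ge\ \frac{e}{n!}\Bigl(s^n-(n+\kappa)(s-1)^n\Bigr)\qquad
\mbox{for }1\le s\le2 .
\end{equation}
\end{lem}
\begin{proof}
Consider a formally unmixed local ring of positive characteristic, with infinite
residue field, dimension $n$, multiplicity $e$ and embedding dimension
$n+\kappa$. By \cite[Theorem 3.1]{AE2}, which extends \cite[Theorem 2.2]{WY4},
its Hilbert--Kunz multiplicity is at least $e(v_s-\kappa v_{s-1})$.

Now realize $G$ over a ring of algebraic integers with finitely many primes
inverted, including those dividing $|G|$. Taking invariants commutes with base
change. By generic freeness, the numbers $e$, $\kappa$ and $u(G)$ are unchanged
by reduction modulo almost all primes. By \cite[Theorem 2.7]{WY1}, the
Hilbert--Kunz multiplicity of such a reduction of $A$ is $u(G)/|G|$.
\end{proof}

The two inequalities of the next lemma adapt the duality argument of \cite{AE1}.
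We shall also need the information given by the case of equality.

\begin{lem}\label{duality}
Let $G$ be small.
\begin{itemize}
\item[$1)$] If $\m^2\bar A=0$, then $\nu(G)\ge e/2$.
\item[$2)$] If $G\le\SL(V)$ and $\m^3\bar A=0$, then $2(u(G)-1)\ge e(|G|-1)$. If
equality holds and $A$ is generated in degrees at most $d$, then $R_G$ vanishes
in all degrees $\ge d$.
\item[$3)$] If $G$ is critical, then either $G\le\SL(V)$ and $A$ has type $1$,
or $A$ has type at least $n$.
\end{itemize}
\end{lem}
\begin{proof}
Since $\Hom_A(R,\omega_A)\cong\omega_R\cong R$, the $\bar A$-module $\bar R$ is
isomorphic to its Matlis dual. Hence its socle has dimension $u(G)$. In the
situation of 1) this socle contains $\m\bar R$, and so $e|G|-u(G)\le u(G)$.

In 2), the ring $A$ is Gorenstein \cite{Wa}. Because $R$ is unramified over $A$
in codimension one, every $A$-linear map $R\to A$ has the form
$y\mapsto\rho(yy')$ with $y'\in R$. The same then holds for the maps
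$\bar R\to\bar A$, and these maps separate the elements of $\bar R$. Write
$R=A\oplus M$, where $M:=\ker\rho$, and let $\bar M:=M\otimes_A\bar A$. For
$y\in M$ we have $\rho(yR)\subseteq\m$. Therefore $\m^2\bar M=0$, that is,
$\m\bar M\subseteq\soc\bar M$. Taking dimensions gives
\[
e(|G|-1)-(u(G)-1)\le u(G)-1 .
\]
Suppose that equality holds, and let $y\in M$ be homogeneous of degree at least
$d$. Then $\rho(yR)$ is spanned by invariants of degree greater than $d$, and so
it lies in $\m^2$. Thus the class of $y$ belongs to $\soc\bar M=\m\bar M$, and
$y\in\m R$.

For 3), suppose that $G\not\le\SL(V)$. The type is the number of generators of
$\omega_A$, which is the module of semi-invariants for $\det^{\pm1}$ \cite{Wa}.
These vanish at the origin. If $v\neq0$, then $\det$ is trivial on $G_v$, so
some semi-invariant does not vanish at $v$. By Krull's theorem, at least $n$
generators are needed.
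\end{proof}

\begin{prop}\label{low}
Let $G$ be critical and $n\le4$. Then $n=4$, the ring $A$ is Gorenstein, and one
of the following holds:
\begin{itemize}
\item[$a)$] $e=3$ and $\kappa=1$;
\item[$b)$] $e=4$, $\kappa=2$, $G\le\SL(V)$ and $u(G)=2|G|-1$.
\end{itemize}
\end{prop}
\begin{proof}
Recall that $e\ge3$ and $\nu(G)<2$. Clearly $n\ge2$. For $n=2$, inequality
(\ref{vol}) gives $\nu(G)\ge2$, with $s=4/3$ if $e=3$ and with $s=1$ if $e\ge4$.

Let $n=3$ or $4$. If $\kappa=e-1$, then $e=3$ by part 1) of Lemma \ref{duality}.
Then $A$ has type $2$, against part 3). So $\kappa\le e-2$, and (\ref{vol})
yields the following lower bounds for $\nu(G)$, all of which are at least $2$.
\[
\begin{array}{c|c|c|l}
n & \mbox{range of }e & s & \mbox{bound}\\ \hline
3 & 3\le e\le4 & 2 & e(7-e)/6\\
3 & 5\le e\le 11 & 3/2 & e(26-e)/48\\
3 & e\ge12 & 1 & e/6\\
4 & 6\le e\le8 & 2 & e(14-e)/24\\
4 & 9\le e\le 11 & 7/4 & e(2239-81e)/6144\\
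4 & 12\le e\le47 & 3/2 & e(79-e)/384\\
4 & e\ge48 & 1 & e/24
\end{array}
\]
Thus $n=4$ and $e\le5$. Since $\m^2\bar A\ne0$, the type is at most $e-2\le3$.
Hence $G\le\SL(V)$ and $A$ is Gorenstein.

If $\kappa=1$, then Lemma \ref{volume} with $s=5/2$ gives $\nu(G)\ge115e/192$,
and so $e=3$. If $(e,\kappa)=(5,2)$, then $s=2$ gives $\nu(G)\ge 50/24$. In the
two remaining cases $\kappa=e-2$, so that $\m^3\bar A=0$ and part 2) of Lemma
\ref{duality} applies. For $e=5$ it gives $2u(G)\ge5|G|-3>4|G|-2$, which is
impossible. For $e=4$ it gives $u(G)\ge2|G|-1$, and equality must hold.
\end{proof}

\section{Complete Intersections of Dimension Four}\label{four}

In both cases of Proposition \ref{low}, the ring $A$ is a graded complete
intersection; in case $b)$ this is Serre's theorem on Gorenstein rings of
codimension two. Let $f_1,\ldots,f_{4+\kappa}$ be minimal generators, of degrees
$2\le d_1\le\cdots\le d_{4+\kappa}$. Let $F_1,\ldots,F_\kappa$ be the relations,
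of degrees $D_1,\ldots,D_\kappa$. The {\em order} of a relation is the least
number of factors $f_i$ in one of its monomials. Since $G$ is small, the first
two terms of the Laurent expansion of the Molien series at $q=1$ give
\begin{equation}\label{molien}
|G|=\frac{\prod_i d_i}{\prod_j D_j}\qquad\mbox{and}\qquad
\sum_i d_i-\sum_j D_j=4 .
\end{equation}

We write $[a]:=1+q+\cdots+q^{a-1}$, and $h_j$ for the coefficient of $q^j$ in a
polynomial $h$. Suppose that an ideal $I\subset R$ is generated by five forms of
degrees $a_1,\ldots,a_5$, taken in any order. Then
\begin{equation}\label{generic}
\dim(R/I)_j\ \ge\ h_j-h_{j-a_5},\qquad\mbox{where }h=[a_1][a_2][a_3][a_4].
\end{equation}
Indeed, by semicontinuity we may assume that the first four forms are a regular
sequence.

\begin{prop}\label{cubic}
Case $a)$ of Proposition \ref{low} does not occur.
\end{prop}
\begin{proof}
Here there is a single relation $F$, of order three and degree $D$. Let
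$z:=f_5$, $c:=d_5$, $h:=[d_1][d_2][d_3][d_4]$ and $P:=d_1d_2d_3d_4$. Then
$D\le3c$. By (\ref{molien}), $h$ has degree $\alpha:=D-c$, and $|G|=Pc/D$. We
show that $u(G)\ge2|G|$.

Suppose first that $k:=D-2c$ is positive. Summing (\ref{generic}) over an
initial range of degrees, we see that $u(G)$ is at least the sum of any $c$
consecutive coefficients of $h$. By Lemma \ref{tails} of the Appendix,
\[
u(G)>P-\frac{Pk}{D}-1=2|G|-1 .
\]

Now let $D\le2c$, so that $\alpha\le c$. Then $F=az+b$, where $a$ and $b$ are
polynomials in $f_1,\ldots,f_4$ of orders at least two and three respectively.
Hence the $z$-axis lies in the singular locus of $V/G$. The ring
$Q:=R/(f_1,\ldots,f_4)$ is finite over $\CC[z]$ and has dimension one. Let
$\delta$ be the dimension of $Q_j$ for large $j$. The rank of $Q$ over $\CC[z]$
is $c\delta$. This is the length of a fiber of $V\to V/G$ over a singular point,
so $c\delta>|G|$ by Lemma \ref{isotropy}. Noether's bound $c\le|G|$ now gives
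$\delta\ge2$.

The ideal $(f_1,\ldots,f_4)$ has height three. So its Koszul homology consists
only of $H_0=Q$ and
\[
H_1\cong{\rm Ext}^3_R(Q,R)(-\alpha-4),
\]
and we have $\dim Q_j=h_j+\dim(H_1)_j$. By local duality, $(H_1)_j$ is dual to
the part of degree $\alpha-j$ of the first local cohomology module of $Q$. Its
dimension is therefore $\delta$ for $j>\alpha$, and $\delta-1$ for $j=\alpha$.
Since $R_G=Q/zQ$, we obtain
\begin{eqnarray*}
u(G)\ \ge\ \sum_{j=1}^{c}\dim Q_j&\ge&(P-1)+(\delta-1)+(c-\alpha)\delta\\
&\ge&\frac{D}{c}\,|G|+\frac{c-\alpha}{c}\,|G|\ =\ 2|G| .
\end{eqnarray*}
\end{proof}

\begin{prop}\label{quadrics}
Case $b)$ of Proposition \ref{low} does not occur.
\end{prop}
\begin{proof}
Let $d:=d_6$. Since $e=4$, both relations have order two, and so
$D_1,D_2\le2d$. Let $I\subset R$ be the ideal generated by the $f_i$ of degree
less than $d$, and let $Q:=R/I$. By Lemma \ref{duality}, $R_G$ vanishes in
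degrees $\ge d$. Hence the generators of degree $d$ form a basis of $Q_d$. In
particular, $G$ acts trivially on $Q_d$.

\medskip
{\em Step 1: the origin is the only zero of $I$.} Suppose that $I$ vanishes at
$v\neq0$. Then every form of degree $d$ is constant on the orbit of $v$. It
follows that $G$ acts on the line $\CC v$ by a character whose order divides
$d$. Write $V=\CC v\oplus V'$ as a $G$-module, and let $t$ be the coordinate on
$\CC v$. No power $t^j$ with $0<j<d$ is invariant, since it would lie in $I$. So
the character has order $d$.

For a linear form $x$ on $V'$ we have $t^{d-1}x\in\m R$. Comparing bidegrees, we
see that $x$ is a sum of linear forms $x_j$ such that $t^jx_j$ is invariant.
Thus $G_v$ fixes $x$. Hence $G_v=1$, and $G$ is cyclic of order $d$. Being
small, it acts faithfully on $V'$.

Now $R_G$ contains $t,\ldots,t^{d-1}$ and the algebra $\CC[V']_G$, which has
dimension at least $d$. As $u(G)=2d-1$, this dimension is exactly $d$, and all
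the products $tx$ vanish in $R_G$. These products are then invariant, so $G$
acts on $V'$ by scalars. But in that case $\dim\CC[V']_G=\binom{d+2}{3}>d$.

\medskip
{\em Step 2: $Q_{d+1}=0$.} The graded dual of $Q$ is the space of polynomials on
$V^*$ that are killed by the differential operators in $I$. Suppose that it
contains a form $\phi\neq0$ of degree $d+1$. All the first derivatives of $\phi$
are invariant. Hence the Hessian forms
$H_w(x,x'):=\partial_x\partial_{x'}\phi(w)$ satisfy
\[
H_w(gx,x')=H_{g^{-1}w}(x,x')=H_w(x,gx')\qquad\mbox{for all }g\in G .
\]
It follows that $H_w(g_1g_2x,x')=H_w(x,g_2g_1x')=H_w(g_2g_1x,x')$. So $\phi$ is
killed by the vectors $(g_1g_2-g_2g_1)x$, and these span the sum of the
constituents of $V^*$ of dimension greater than one. Thus $\phi$ is a polynomial
in linearly independent eigenvectors $v_1,v_2,\ldots\in V$ of $G$.

Choose a monomial of $\phi$, and say that it involves $v_1$. It becomes
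invariant after division by any one of its variables. So $G$ acts on all of its
variables by the same character $\theta$. If $\theta$ had order $j<d$, a suitable
product of $j$ of the dual coordinates would be an element of $I$ that does not
kill $\phi$. Hence $\theta$ has order at least $d$. But then $I$ vanishes at
$v_1$, against Step 1.

\medskip
{\em Step 3: conclusion.} Let $m$ be the number of generators of degree $d$. By
Step 1 we have $m\le2$, and by Step 2 we have $\dim Q=2|G|-1+m$.

Suppose that $m=2$. Then $f_1,\ldots,f_4$ is a regular sequence, so both
relations remain nonzero when these four generators are set to zero. This forces
$D_1=D_2=2d$. By (\ref{molien}) we get $\dim Q=d_1d_2d_3d_4=4|G|$, which is too
large.

So $m=1$ and $\dim Q=2|G|$. By Step 1 one of the relations, say $F_2$, contains
a power of $z:=f_6$. Hence $D_2=2d$, and $F_2$ is monic of degree two in $z$.

If $F_1$ does not involve $z$, then $A$ is free of rank two over the singular
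hypersurface $A':=\CC[f_1,\ldots,f_5]\subset A$. The $A'$-module $R$ has rank
$2|G|$ and is generated by $2|G|$ elements, so it is free. This is impossible,
because regularity descends along faithfully flat maps.

If $F_1$ involves $z$, then $D_1\ge d+2$. By (\ref{molien}), the polynomial
$h:=[d_2][d_3][d_4][d_5]$ has degree $N=D_1+d-d_1\ge2d-d_1+2$. It is symmetric
and unimodal. By the Clebsch--Gordan rule, its coefficients increase strictly in
the range $0\le j\le\min(N/2,\,N-d_5+1)$. The number $d-d_1+2$ is at most each
of $d$, $N-d$ and $N-d_5+1$. Therefore (\ref{generic}) gives
\[
1=\dim Q_d\ \ge\ h_d-h_{d-d_1}\ \ge\ h_{d-d_1+2}-h_{d-d_1}\ \ge\ 2,
\]
a contradiction.
\end{proof}

\section{Reconstructing the Reflections}\label{reconstruct}

When $n\ge5$, any two subspaces of codimension two have a nonzero vector in
common. This allows us to compare the reflections attached to different isotropy
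subgroups.

\begin{prop}\label{glue}
Let $n\ge5$, and let $G$ be a small group such that $G_v$ is alternating for all
$v\neq0$. Then $G$ has a normal alternating subgroup $N$ that contains $G_v$ for
all $v\ne0$.
\end{prop}
\begin{proof}
Call a subspace $L$ a {\em flat} if $L=V^{G_L}$. An intersection of flats is a
flat. For $v\neq 0$ the group $G_v$ is generated by products of two reflections,
and so it is generated by the groups $G_X$ that it contains, with $X$ a flat of
codimension two. If there is no such flat we take $N=1$, and if there is exactly
one we take $N=G_X$. Assume that there are at least two.

Let $L$ be a flat of codimension three or four. Then $L\ne0$. By Lemma
\ref{unique}, $G_L=W_L^+$ for a unique group $W_L$ generated by reflections. All
the reflections $s\in W_L$ lie in the same left coset
\[
c(L):=sG\subset\GL(V).
\]
By Steinberg's theorem \cite{St}, the pointwise stabilizer of a subspace in
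$W_L$ is generated by reflections. Hence the proper flats containing $L$ are the
intersections of reflecting hyperplanes of $W_L$ that have codimension at least
two. Moreover, if $L'\supseteq L$ is a flat of codimension three, then uniqueness
gives $W_{L'}=(W_L)_{L'}$, and so $c(L')=c(L)$.

We claim that $c(L)$ does not depend on $L$. Fix a flat $X$ of codimension two.
Two distinct flats of codimension three inside $X$ meet in a flat of codimension
four, so they have the same coset. Every flat of codimension four inside $X$
lies in a flat of codimension three inside $X$. Thus $c$ is constant on the
flats of codimension three or four contained in $X$. If $X'$ is another flat of
codimension two, then $X\cap X'$ has codimension three or four, so $X$ and $X'$
give the same constant. Every $L$ lies in some $X$, and the claim follows.

Let $W$ be the group generated by all the $W_L$. It is normalized by $G$. For
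any two of its generating reflections we have $ss'=s^{-1}s'\in G$, by the claim.
Hence $N:=W\cap\SL(V)$ is contained in $G$, and $W$ is finite. Finally, each
$G_X$ is contained in a group $G_{X\cap X'}$, and so in $N$.
\end{proof}

\section{Free Actions}\label{free}

In this section $n\ge5$, and $G$ and $N$ are as in Proposition \ref{glue}. We
write $N=W^+$, and set
\[
K:=G/N,\qquad B:=R^N,\qquad Y:=V/N,\qquad \ell:=\dim B/\m B .
\]
The group $K$ acts freely on $Y\setminus\{0\}$. We assume that $K\neq1$, and our
aim is to prove that $u(G)\ge2|G|$.

\begin{lem}\label{transfer}
We have $u(G)\ge|N|\cdot\ell$.
\end{lem}
\begin{proof}
The module $R\otimes_{R^W}B$ is free of rank $2|N|$ over $B$, and multiplication
maps it onto $R$. By (\ref{double}), the kernel is
$R\cdot(\Delta\otimes1-1\otimes\Delta)$. This is a copy of $R$ on which $B$ acts
through the involution $\Delta\mapsto-\Delta$. Any reflection of $W$ identifies
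it with $R$ as a $B$-module. Tensoring with $B/\m B$ gives $2|N|\ell\le2u(G)$.
\end{proof}

It remains to show that $\ell\ge2|K|$. A $K$-stable graded space of minimal
generators of $B$ embeds $Y$ in a graded $K$-module $T$. If $N=1$, then $Y=T=V$.
Otherwise $\dim T=n+1$ and $Y$ is a hypersurface in $T$.

\begin{lem}\label{split}
Suppose that $T=T_1\oplus T_2$ as a graded $K$-module, and that both varieties
$Y_i:=Y\cap T_i$ have positive dimension. Then $\ell\ge2|K|$.
\end{lem}
\begin{proof}
The general orbit in $Y_i$ is free, so $\CC[Y_i]/\m\CC[Y_i]$ contains the regular
representation of $K$. The ring $B$ maps onto the fiber product of $\CC[Y_1]$ and
$\CC[Y_2]$ over $\CC$. Hence every nontrivial irreducible character $\chi$ of $K$
has multiplicity $\mu_\chi\ge2\chi(1)$ in $B/\m B$. It suffices to make one of
these inequalities strict.

Minimal generators of the $A$-module $\Hom_K(\chi,B)$ form a matrix over $B$ of
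size $\chi(1)\times\mu_\chi$. It vanishes at the origin. At every other point of
$Y$ it has rank $\chi(1)$, because the orbit is free. The bound for the height
of an ideal of maximal minors \cite{EN} gives $\mu_\chi\ge\chi(1)+n-1$. Take for
$\chi$ a nontrivial constituent of the smaller of $T_1$ and $T_2$. Then
$\chi(1)\le(n+1)/2<n-1$, and so $\mu_\chi>2\chi(1)$.
\end{proof}

\begin{lem}\label{blocks}
Suppose that Lemma \ref{split} does not apply. Then there are an irreducible
$K$-module $E$ of dimension $n$, a decomposition $E=E_1\oplus\cdots\oplus E_b$
with $b\ge2$ whose summands are permuted by $K$, and an equivariant graded
surjection $B\to\CC[E]/(\delta)$, with the following properties. The polynomial
$\delta$ vanishes on each $E_i$ and has no term of degree less than three.
Moreover, one of the following holds:
\begin{itemize}
\item[$a)$] $\dim E_i\ge2$;
\item[$b)$] $\dim E_i=1$, the subgroup $D\le K$ of diagonal elements acts on the
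$E_i$ by distinct characters, and $\delta$ is zero or the product of the $n$
coordinates.
\end{itemize}
\end{lem}
\begin{proof}
Suppose first that $N=1$. We take $E=V$, which is irreducible, and $\delta=0$.
The weight spaces of a non-scalar abelian normal subgroup of $K$ give the
required decomposition. Assume that there is no such subgroup. We use the
structure of groups acting freely on $V\setminus\{0\}$, due to Burnside and
Zassenhaus \cite[\S18]{Pa}. Their Sylow subgroups are cyclic or generalized
quaternion. If such a group is not solvable, it has a subgroup $\SL_2(5)\times M$
of index at most two, where $M$ has cyclic Sylow subgroups and order prime to
$30$.

If $K$ is solvable, our assumption implies that its Fitting subgroup is either
scalar or the product of a scalar group and a normal quaternion group of order
eight. As the Fitting subgroup contains its centralizer, $K/Z(K)$ embeds in
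$S_4$, and so $n^2\le24$. If $K$ is not solvable, the Fitting subgroup of $M$ is
scalar, and hence so is $M$. The irreducible representations of $\SL_2(5)$ that
are free away from the origin have degree two, so $n\le4$. Both cases contradict
$n\ge5$.

Now let $N\neq1$. Every subspace of $T$ of dimension at least two meets $Y$ in
positive dimension. Hence $T$ has a homogeneous irreducible constituent of
dimension at least $n$. So at least $n$ of the numbers
$d_1,\ldots,d_n,\deg\Delta$ are equal. If $W$ had rank two, then $n-2$ of them
would be $1$ and three would be larger, which is impossible. So $W$ has rank at
least three. It is normalized by $G$, and $d_1=\cdots=d_n$. Let $E^*$ be the
span of the basic invariants of $W$. Then $E$ is irreducible, and
$B/(\Delta)=\CC[E]/(\delta)$ with $\delta=\Delta^2$.

By \cite{ST}, an irreducible reflection group of rank at least three has two
distinct degrees. Hence the irreducible factors of $W$ have rank at most two,
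and there are at least three of them. They give a decomposition of $E$ whose
summands are permuted transitively by $K$, and $\delta$ is the product of the
discriminants of the factors. If the factors have rank two, we are in case $a)$.

If they have rank one, then $\delta$ is the product of the coordinates, up to a
scalar. The coordinate axes lie in $Y$, so the stabilizer of an axis acts freely
on it and is cyclic. Thus $K/D$ is a transitive group of degree $n$ with cyclic
point stabilizer. By a theorem of Lucchini \cite{Lu}, such a group has order at
most $n^2-n$. Since $n^2\le[K:Z(K)]$, the group $D$ is not scalar. Its weight
spaces are proper coordinate subspaces, and they give the required
decomposition.
\end{proof}

\begin{prop}\label{freeprop}
Assume that $u(H)\ge2|H|-1$ for all small groups $H$ in dimension less than $n$.
If $K\ne1$, then $u(G)\ge2|G|$.
\end{prop}
\begin{proof}
By Lemmas \ref{transfer} and \ref{split}, it is enough to prove that
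$\ell\ge2|K|$ in the situation of Lemma \ref{blocks}. Let $I\subset\CC[E]$ be
generated by $\delta$ and the $K$-invariants of positive degree. Then
$\ell\ge\dim\CC[E]/I$. Let $K_i$ be the stabilizer of $E_i$. It has index $b$,
and it acts freely on $E_i\setminus\{0\}$, because $E_i\subset Y$.

\medskip
{\em Case $a)$.} Let $m:=\dim E_i$. The group $K_i\le\GL(E_i)$ is small. Taking
multihomogeneous components defines a linear surjection
\[
\CC[E]/I\longrightarrow\ \CC\ \oplus\ \bigoplus_{i=1}^b
\bigl(\CC[E_i]_{K_i}\bigr)_{>0}\ \oplus\
\Bigl(\bigoplus_{i<j}E_i^*\otimes E_j^*\Bigr)\Big/\mbox{invariants}.
\]
Here we use that there are no linear invariants, and that $\delta$ vanishes on
each $E_i$ and has order at least three. By Schur's lemma there is at most one
quadratic invariant, up to scalars. Hence
\[
\ell\ \ge\ 1+b\Bigl(\frac{2|K|}{b}-2\Bigr)+\binom b2m^2-1\ \ge\ 2|K| .
\]

{\em Case $b)$.} The group $K_1$ is cyclic and contains $D$. So it preserves the
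weight spaces of $D$, and $K_1=D$. Let $c:=|D|$, so that $|K|=nc$. The group $D$
acts on each coordinate $x_i$ by a faithful character. Call a monomial
{\em reduced} if it is not divisible by a nonconstant $D$-invariant monomial.
Call a nonconstant $D$-invariant monomial {\em minimal} if its proper divisors
are reduced. Let $U$ be the span of the reduced and the minimal monomials that
involve at most two variables. Projection onto $U$ induces a surjection
$\CC[E]/I\to U/U^K$. The dimension of $U^K$ in positive degree is at most the
number of $K$-orbits of minimal monomials, taken up to scalars. The constant $1$
also survives modulo $I$.

The constant and the powers of a single variable therefore contribute at least
\[
1+n(c-1)+(n-1)=nc
\]
to $\ell$. Call a pair $\{i,j\}$ {\em good} if $x_ix_j$ is not $D$-invariant.
Since the characters are distinct, the other pairs form a $K$-stable matching,
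which is empty or perfect. As $n\ge5$, there are at least $2n$ good pairs. It
suffices to show that good pairs contribute at least $c/2$ each.

Fix a good pair, and let $(a_0,b_0)=(c,0),(a_1,b_1),\ldots,(a_t,b_t)=(0,c)$ be
the exponents of the minimal monomials in $x_i$ and $x_j$, ordered by slope. Two
consecutive exponents form a basis of the lattice of invariant exponents, which
has index $c$ \cite[\S2.6]{Fu}. If $t=2$, this forces $(a_1,b_1)=(1,1)$. So
$t\ge3$. The number of reduced monomials in $x_i$ and $x_j$ is the area under the
staircase determined by these points, namely
\[
\frac{tc}{2}+\frac12\sum_{k=1}^t(a_{k-1}-a_k)(b_k-b_{k-1})\ \ge\
\frac{tc}{2}+\frac{2c-t}{2}.
\]
After removing the $2c-1$ monomials that do not involve both variables, at least
$(t-2)(c-1)/2\ge(c-1)/2$ are left. There is also a minimal monomial involving
both variables. The $K$-orbits of such monomials have at least two elements, so
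they contribute at least a further $1/2$ for each good pair. Altogether
$\ell\ge nc+2n\cdot c/2=2|K|$.
\end{proof}

\section{The Gap Theorem}\label{gap}

\begin{thm}\label{main}
Let $G\le\GL(V)$ be a finite group, let $G_0$ be the subgroup generated by its
pseudo-reflections, and let $e$ be the multiplicity of $\CC[V]^G$.
\begin{itemize}
\item[$1)$] If $e\le2$, then $\dim\CC[V]_G=2|G|-|G_0|$.
\item[$2)$] If $e\ge3$, then $\dim\CC[V]_G\ge2|G|$.
\end{itemize}
The first case occurs if and only if $G/G_0$ acts on $V/G_0$ as the alternating
subgroup of a finite group generated by reflections.
\end{thm}
\begin{proof}
By Lemma \ref{reduction} we may assume that $G$ is small. In view of
(\ref{extremal}) and Proposition \ref{doublepoint}, we only have to show that a
small group with $\nu(G)<2$ is alternating.

Let $G$ be a counterexample with $n$ minimal. Then $V^G=0$. For $v\ne0$, the
group $G_v$ is small, has a nonzero fixed space, and satisfies $\nu(G_v)<2$ by
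Lemma \ref{isotropy}. So it is alternating, and $G$ is critical. Propositions
\ref{low}, \ref{cubic} and \ref{quadrics} show that $n\ge5$. Let $N$ be the
subgroup given by Proposition \ref{glue}. Since $G$ is not alternating,
$N\neq G$. By the minimality of $n$, Proposition \ref{freeprop} applies, and it
gives $\nu(G)\ge2$. This is a contradiction.
\end{proof}

The bound in 2) is attained. For example, the group $\{\pm1\}\le\GL_3(\CC)$ has
a coinvariant algebra of dimension four.

\begin{cor}
If $G$ is not a complex reflection group, then $\dim\CC[V]_G\ge\frac32|G|$. The
values less than $2$ taken by $\dim\CC[V]_G/|G|$, over all finite linear groups,
are exactly the numbers $2-1/m$ with $m\ge1$.
\end{cor}
\begin{proof}
In the first case of Theorem \ref{main} the ratio is $2-1/[G:G_0]$. The cyclic
subgroup of order $m$ of $\SL_2(\CC)$ gives the value $2-1/m$.
\end{proof}

\begin{rem}{\rm
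For an alternating group, (\ref{extremal}) shows that every nontrivial
irreducible character $\chi$ occurs exactly $2\chi(1)$ times in $\CC[V]_G$. For a
general small group, Theorem \ref{main} gives the lower bound $2\chi(1)$ only on
average. We do not know whether it holds for each $\chi$ separately.}
\end{rem}

\section{Hilbert--Kunz Multiplicity}\label{HK}

For a double point $A$ in positive characteristic, the Hilbert--Kunz
multiplicity and the $F$-signature satisfy $\ehk(A)+s(A)=2$ \cite{WY3}. In this
last section we show that no tame quotient singularity gives a smaller sum.

\begin{thm}
Let $k$ be an algebraically closed field of characteristic $p>0$, and let
$G\le\GL_n(k)$ be a finite group of order prime to $p$. Then
\[
\dim_k k[x_1,\ldots,x_n]_G\ \ge\ 2|G|-|G_0| .
\]
Consequently, the ring $A=k[[x_1,\ldots,x_n]]^G$ satisfies $\ehk(A)+s(A)\ge2$.
\end{thm}
\begin{proof}
The representation lifts to the ring $\mathcal O$ of Witt vectors of $k$, with
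the same pseudo-reflections. Since $|G|$ is invertible, the formation of the
coinvariant algebra commutes with base change. Over $\mathcal O$ this algebra is
a finitely generated module. Its dimension over $k$ is therefore at least its
dimension in characteristic zero, and Theorem \ref{main} applies.

For the second assertion we may assume that $G$ is small, as in Lemma
\ref{reduction}. Then $\ehk(A)$ is the dimension of the coinvariant algebra
divided by $|G|$ \cite[Theorem 2.7]{WY1}, and $s(A)=1/|G|$
\cite[Theorem 4.2]{WY3}.
\end{proof}

\appendix
\section{Appendix}

Here we prove the inequality used in Proposition \ref{cubic}.

\begin{lem}\label{tails}
Let $2\le d_1\le\cdots\le d_4\le c$ be integers. Suppose that
$h:=[d_1][d_2][d_3][d_4]$ has degree $c+k$, with $1\le k\le c$. Let $P:=h(1)$ and
$D:=2c+k$. Then some $c$ consecutive coefficients of $h$ have a sum greater than
$P-Pk/D-1$.
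\end{lem}
\begin{proof}
Let $\tau$ be the sum of the first $\lfloor(k+1)/2\rfloor$ and the last
$\lceil(k+1)/2\rceil$ coefficients of $h$. We have to show that $\tau<Pk/D+1$.

Suppose first that $k\le5$. The $d_i$ lie between $2$ and $c$ and have sum
$c+k+4$. Their product is smallest for $(2,2,k,c)$ if $k\ge2$, and for
$(2,2,2,c-1)$ if $k=1$. In both cases $P\ge4ck$, and so $Pk/D\ge4k^2/3$. On the
other hand $h_j\le\binom{j+3}{3}$. For $k=1,\ldots,5$ this gives
$\tau\le2,6,10,20,30$ respectively, and each of these numbers is less than
$4k^2/3+1$.

Now let $k\ge6$. Put $x_i:=d_i-1$ and $S:=\sum x_i=c+k\ge12$. We split the $x_i$
into two groups, each with sum at least $\min(k+1,(S+2)/3)$. If
$x_4\ge(S+2)/3$, we separate $x_4$ from the rest, whose sum is at least $k+1$.
Otherwise we use
\[
x_1+x_4\ge\frac{S+2}{3}\qquad\mbox{and}\qquad
x_2+x_3\ge\frac23(S-x_4)\ge\frac{S+2}{3}.
\]
In this way $h=h'h''$, where $h'$ and $h''$ are symmetric and unimodal, with $a$
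and $b$ coefficients respectively, and
\[
a\le b,\qquad a+b=c+k+2,\qquad a\ge\min\Bigl(k+2,\frac{c+k+5}{3}\Bigr).
\]

The ratio $\tau/P$ does not decrease if we replace $h'$ by $[a]$ and then $h''$
by $[b]$. This is the discrete form of Birnbaum's peakedness lemma \cite{Bi}. To
see it, view the two factors as distributions centered at zero, and let $\Phi$
be the distribution function of one of them. A tail of the product is an average
of $\Phi(t-x)+\Phi(t+x)$ over the other one, where $t<0$. This quantity increases
with $|x|$, so the average is largest for the uniform distribution. The
coefficient of $q^j$ in $[a][b]$ is at most $j+1$. Therefore
\[
\frac{\tau}{P}\le\frac{w}{ab},\qquad\mbox{where }
w:=\Bigl\lfloor\frac{(k+2)^2}{4}\Bigr\rfloor ,
\]
and it suffices to prove that $abk\ge Dw$.

If $a\ge k+2$, then $c\ge k+2$ and $ab\ge c(k+2)$. The inequality follows from
$4ck\ge(2c+k)(k+2)$, which holds because $2c(k-2)\ge k(k+2)$.

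Otherwise $(2k+5)/3\le a\le k+1$ and $a+b\ge2k+2$. We have $D=2a+2b-k-4$ and
$ak\ge2w$, so the difference $abk-Dw$ increases with $b$. We may thus assume that
$a+b=2k+2$. Then $D=3k$, and we need $ab\ge3w$. For $k=6$ we have $a\ge6$, and so
$ab\ge48=3w$. For $k\ge7$,
\[
ab\ \ge\ \frac{(2k+5)(4k+1)}{9}\ \ge\ \frac{3(k+2)^2}{4},
\]
because $5k^2-20k-88\ge0$.
\end{proof}

\end{document}
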